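\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
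\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}

\title{Near-Optimal Pseudorandom Generators from Any Fourier Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the seed length that a bound on one Fourier level guarantees for a class of Boolean functions closed under restrictions. If the level-$k$ $L_1$ mass is at most $b^k$ for some $k\ge2$, we construct a pseudorandom generator (PRG) with error $\eps$ and seed length $k(b^k/\eps)^{2/(k-1)}\polylog(n/\eps)$. The best previous exponent was $2/(k-2)$ for $k\ge3$ \cite{CGLLS} and $2+o(1)$ for $k=2$ \cite{CHLT}. The gain comes from a random walk with exchangeable steps, whose Taylor remainders can be evaluated at a common point and then cancel.

We prove matching lower bounds for $b\ge C\sqrt{\log n}$. The exponent $2/(k-1)$ is optimal. If only the level-$k$ absolute Fourier sum $M_k$ is bounded, the exponent $2/(k-2)$ of \cite{CGLLS} is optimal, and a bound on $M_2$ does not give sublinear seed length. When all levels are bounded and the error is at least inverse polynomial, we find the optimal seed length up to a constant factor, as long as it is at most $n^{1/3}$. These results give negative answers to two questions of \cite{CGLLS}.
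\end{abstract}

\section{Introduction}

Pseudorandom generators are usually designed for one model of computation at a time. A recent line of work derives them instead from a single analytic property of the model, the size of its low-order Fourier coefficients. This paper asks how short a seed that property can guarantee.

\begin{definition}
A random variable $\bX\in\pmo^n$ is a \emph{pseudorandom generator} (PRG) with error $\eps$ for a class $\cF$ of functions $f\colon\pmo^n\to\pmo$ if $|\E f(\bX)-\E f|\le\eps$ for all $f\in\cF$, where $\E f$ is the mean under the uniform distribution. It has \emph{seed length} $s$ if it is a function of $s$ uniform bits, and it is \emph{explicit} if that function is efficiently computable.
\end{definition}

We review the known constructions first, and state our results in Section~\ref{sec:results}.

\subsection{The Polarizing Random Walk Framework}

There are two standard ways to measure the $k$-th Fourier level of $f$:
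\[
L_{1,k}(f)=\sum_{|S|=k}|\hat f(S)|,\qquad
M_k(f)=\max_{x\in\pmo^n}\Bigl|\sum_{|S|=k}\hat f(S)x^S\Bigr|.
\]
We have $M_k\le L_{1,k}$, with equality for $k=1$. For a class, each measure is the maximum over its members. All classes below are closed under restrictions.

Chattopadhyay, Hatami, Hosseini, and Lovett \cite{CHHL} introduced \emph{fractional} PRGs, which take values in $[-1,1]^n$ and fool the multilinear extensions of the functions in the class. They turn a fractional PRG into a PRG by using independent copies as the steps of a walk that converges to the vertices of the cube. If $L_{1,k}(\cF)\le b^k$ for every $k$, this gives seed length $b^2\polylog(n/\eps)$. Chattopadhyay, Hatami, Lovett, and Tal \cite{CHLT}, building on Raz and Tal \cite{RT}, showed that $L_{1,2}(\cF)\le b^2$ alone gives seed length $(b^2/\eps)^{2+o(1)}\polylog(n)$.

Chattopadhyay, Gaitonde, Lee, Lovett, and Shetty \cite[Theorem~4.3]{CGLLS} treated every level $k\ge3$. Assuming $M_k(\cF)\le b^k$, they obtain seed length
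\begin{equation}\label{eq:old}
O\Biggl(\Bigl(\frac{b^k\log(n/\eps)}{\eps}\Bigr)^{\frac2{k-2}}\cdot\log(n/\eps)\cdot k\log n\Biggr).
\end{equation}
If also $L_{1,j}(\cF)\le b^j$ for all $j<k$, the factor $k\log n$ improves to $\log(kb\log(n)/\eps)$. To our knowledge, no better exponent was known under the stronger assumption $L_{1,k}(\cF)\le b^k$ (see \cite[Section~1.2]{BIJLSV}). The authors of \cite{CGLLS} ask whether a bound on $M_2$ suffices for a PRG, and whether their improved seed length follows from bounds on $M_1,\dots,M_k$.

\subsection{Our Contribution}\label{sec:results}

Our first result lowers the exponent from $2/(k-2)$ to $2/(k-1)$.

\begin{theorem}\label{thm:main}
Let $\cF$ be a class of $n$-variate Boolean functions closed under restrictions, with $L_{1,k}(\cF)\le b^k$ for some $k\ge2$ and $b\ge1$. For every $\eps\in(0,1/2)$ there is an explicit PRG for $\cF$ with error $\eps$ and seed length
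\[
O\Biggl(\Bigl(\frac{b^k\log^{3/2}(n/\eps)}{\eps}\Bigr)^{\frac2{k-1}}\cdot\log(n/\eps)\cdot\log\frac{(2b)^k\log n}{\eps}\Biggr).
\]
If also $L_{1,j}(\cF)\le b^j$ for $1\le j<k$, the last factor improves to $\log(kb\log(n)/\eps)$.
\end{theorem}

Ignoring logarithms, a level-three bound now gives seed length $b^3/\eps$ in place of $(b^3/\eps)^2$. At level two, the $o(1)$ in \cite{CHLT} disappears. For constant $k$, the short last factor no longer needs any assumption on the lower levels. Under the exact hypotheses of the improved bound of \cite{CGLLS}, we may apply Theorem~\ref{thm:main} at level $k-1$, which replaces their $b^k$ by $b^{k-1}\sqrt{\log(n/\eps)}$.

We next show that the exponents cannot be improved. Let $\cL_k$ be the class of all Boolean functions whose restrictions all satisfy $L_{1,k}\le b^k$, and define $\cM_k$ in the same way from $M_k$. These are the largest classes to which Theorem~\ref{thm:main} and \eqref{eq:old} apply. Let $s(\cF)$ be the least seed length of a PRG for $\cF$ with error $\eps$, explicit or not.

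\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ such that the following hold whenever $n\ge C_0$, $b\ge C_0\sqrt{\log n}$ and $2^{-n/4}\le\eps\le1/32$.
\begin{enumerate}
\item $s(\cL_k)=\Omega\bigl(\min\{n,\ k(b^k/\eps)^{2/(k-1)}\}\bigr)$ for every $k\ge2$.
\item $s(\cM_k)=\Omega\bigl(\min\{n,\ k(b^k/\eps)^{2/(k-2)}\}\bigr)$ for every $k\ge3$.
\item $s(\cL_1\cap\cM_2)=\Omega(n)$.
\end{enumerate}
\end{theorem}

Items 1 and 2 match Theorem~\ref{thm:main} and \eqref{eq:old} up to $\polylog(n/\eps)$ factors, for every $k$. In particular, Theorem~\ref{thm:main} is false with $M_k$ in place of $L_{1,k}$, and polynomial dependence on $1/\eps$ is unavoidable at any fixed level. Item 3 answers the first question of \cite{CGLLS} negatively. It also rules out a PRG from the first Fourier level.

Our last result concerns the logarithmic factors. It shows that the $\log n$ rounds of the polarizing walk are a real cost, which every generator pays.

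\begin{theorem}\label{thm:logs}
Under the assumptions of Theorem~\ref{thm:lower}, each of the following holds provided that the expression inside $\Omega(\cdot)$ is at most $n^{1/3}$.
\begin{enumerate}
\item $s\bigl(\bigcap_{k\ge1}\cL_k\bigr)=\Omega\bigl(b^2\log n\cdot\log(b\log(n)/\eps)\bigr)$.
\item $s\bigl(\bigcap_{k\ge1}\cM_k\bigr)=\Omega\bigl(b^2\log^2 n\cdot\log(b\log(n)/\eps)\bigr)$.
\item $s(\cL_k)=\Omega\bigl(k(b^k\log(n)/\eps)^{2/(k-1)}\log n\bigr)$ for every $k\ge2$.
\item $s(\cM_k)=\Omega\bigl(k(b^k\log(n)/\eps)^{2/(k-2)}\log n\bigr)$ for every $k\ge3$.
\end{enumerate}
\end{theorem}

For $\eps\ge n^{-O(1)}$, items 1 and 2 are tight up to a constant factor: take $k=\Theta(\log(b\log(n)/\eps))$ in the two forms of \eqref{eq:old}. So the generator of \cite{CHHL} is optimal for its hypothesis.\footnote{Its seed length is sometimes quoted with $\log\log n+\log(1/\eps)$ as the last factor. Each step of the walk needs error about $\eps/(b^2\log(n/\eps))$, which adds $\log b$, as in \cite{CGLLS}. Item 1 shows that this term cannot be dropped.} Passing from $L_{1,k}$ to $M_k$ at all levels costs a factor $\Theta(\log n)$, which answers the second question of \cite{CGLLS} negatively. For fixed $k$, items 3 and 4 leave logarithmic gaps that we have not closed; see Section~\ref{sec:open}.

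\subsection{Overview of Our Approach}

Consider a walk with $r$ steps of size $r^{-1/2}$ in directions $\bY_1,\dots,\bY_r$, each $k$-wise independent. As in \cite{CGLLS}, Taylor's theorem shows that each step incurs error about $b^kr^{-k/2}$, for a total of $b^kr^{-(k-2)/2}$. The error of step $\ell$ is a sum of $k$-th derivatives of $f$ against the monomials $\bY_\ell^S$. If all steps used derivatives at the same point, we could sum over $\ell$ first. We would then gain a factor of about $\sqrt r$, since $\sum_\ell\bY_\ell^S$ is a sum of independent signs.

We arrange this in two moves. First, each step gets a uniformly random length, which lets us write its Taylor remainder at the \emph{endpoint} of the step. Second, we make the position a symmetric function of the steps taken so far, so that the last step can be exchanged with any earlier one. To keep such a walk inside the cube, we use the imaginary part of a complex product. This is done in Section~\ref{sec:frac}. In Section~\ref{sec:prg} we remove the need for bounds below level $k$, by showing that the part of $f$ of degree at least $k$ satisfies them automatically.

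For the lower bounds, let $K$ be the support of a generator with a short seed. The normalized squared distance to the convex hull of $K$ vanishes on $K$ and is large on average. After smoothing, its first derivatives are small entry by entry, while its second derivatives are small in operator norm. The first bound controls $L_{1,k}$ and the second controls $M_k$, which explains the two exponents. To gain a factor $\log n$, we apply the test to parities of random blocks of sizes $1,2,4,\dots$. Under any restriction, only a few of these sizes affect the low Fourier levels. A test on a tensor product gains a second factor $\log n$ for $M_k$. These arguments are in Section~\ref{sec:lower}.

\subsection{Other Related Work}

Averaging a hybrid argument over the order of its steps is the idea of the coherent Lindeberg interpolation of Deng and Zhang \cite{DZ}. Products $\prod_\ell(1+\iu x_\ell)$ are a classical tool in martingale limit theorems \cite{McL}. Our first test is a form of Talagrand's convex distance \cite{Tal}, and the geometric block sizes are in the spirit of the isolation lemma \cite{VV}. The operator in our tensor test is a Lipschitz observable in the sense of De Palma, Marvian, Trevisan, and Lloyd \cite{DMTL}, built from Hamming neighborhoods of a subspace (compare \cite{EH}).

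Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV} recently proved that degree-$d$ polynomials over $\mathbb F_2$ satisfy $M_k\le O(d)^k$ for all $k$. This settles a conjecture of \cite{CGLLS} and gives PRGs with seed length $d^2\polylog(n/\eps)$. Item 2 of Theorem~\ref{thm:logs} gives the limit of what those Fourier bounds alone can yield. Our lower bounds do not restrict generators that use further structure of a particular class.

\section{Preliminaries}

Logarithms are to base two, and $n\ge4$. The letter $C$ denotes an absolute constant that may change between occurrences. We write $\circ$ for the coordinatewise product of vectors.

\subsection{Fourier Analysis}

We identify $f\colon\pmo^n\to\mathbb R$ with its multilinear extension $f(x)=\sum_S\hat f(S)x^S$, so that $\E f=f(0)$. Let $f_{\ge k}$ consist of the terms of degree at least $k$, let $f_{<k}=f-f_{\ge k}$, and let $\partial_S=\prod_{i\in S}\partial_i$. If $|f|\le1$ on $\pmo^n$, then $|\partial_Sf|\le1$ on $[-1,1]^n$ for every $S$.

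Let $L_k^*(f)$ and $M_k^*(f)$ be the maxima of $L_{1,k}$ and $M_k$ over all restrictions of $f$, including $f$ itself. Both are seminorms and are invariant under negating variables. The following fact is from \cite{CHHL}; see also \cite[Lemma~3.4]{CGLLS}.

\begin{fact}\label{fact:recenter}
Suppose $d_i\ge0$ and $|a_i|+d_i\le1$ for all $i$. Then $x\mapsto f(a+d\circ x)$ is a convex combination of restrictions of $f$. Hence its $L_k^*$ is at most $L_k^*(f)$, and
\[
\sum_{|S|=k}|\partial_Sf(a)|\,d^S\le L_k^*(f).
\]
\end{fact}
\begin{proof}
Independently for each $i$, leave $x_i$ free with probability $d_i$, and otherwise fix it to a random sign of mean $a_i/(1-d_i)$. The expected restriction is $f(a+d\circ x)$, whose coefficient on $S$ is $\partial_Sf(a)d^S$.
\end{proof}

\subsection{(Fractional) Pseudorandom Generators}

A random variable $\bX\in[-1,1]^n$ is a \emph{fractional PRG} for $f$ with error $\eps$ if $|\E f(\bX)-f(0)|\le\eps$. It is \emph{$p$-noticeable} if every coordinate has second moment at least $p$, and \emph{symmetric} if $\bX$ and $-\bX$ have the same law. We use two standard facts.

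\begin{fact}[\cite{NN,Vad}]\label{fact:bias}
There is an explicit symmetric $\bY\in\pmo^n$ with $|\E\bY^S|\le\delta$ for all $1\le|S|\le k$ and seed length $O(\log\log n+\log k+\log(1/\delta))$. There is also an explicit $k$-wise independent distribution with seed length $O(k\log n)$.
\end{fact}

Symmetry is obtained by multiplying by one uniform sign. The next fact follows from Hoeffding's lemma.

\begin{fact}\label{fact:max}
If each of $U_1,\dots,U_q$ is an average of $m$ independent random variables in $[-1,1]$, then $\E\max_i|U_i-\E U_i|\le\sqrt{2\ln(2q)/m}$.
\end{fact}

\section{Fractional PRGs from Exchangeable Walks}\label{sec:frac}

This section constructs a fractional PRG with constant variance in each coordinate.

\begin{theorem}\label{thm:frac}
Let $k\ge2$ and $b,\Lambda\ge1$. Let $r\ge4b^2$ be a power of four, and let $1/\delta\ge2$ be a power of two. There is an explicit, symmetric, $\frac1{48}$-noticeable $\bX\in[-\frac12,\frac12]^n$ with seed length $O(r(\log\log n+\log k+\log(1/\delta)))$ such that the following holds. If $h$ is multilinear, $L_k^*(h)\le b^k$, and $L_j^*(h)\le\Lambda b^j$ for $1\le j<k$, then
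\[
|\E h(\bX)-h(0)|\le\frac{5(2b)^k\sqrt{k\ln n}}{r^{(k-1)/2}}+2r\Lambda\delta .
\]
\end{theorem}

Put $c=r^{-1/2}$, so that $2cb\le1$. Let $\bY_1,\dots,\bY_r$ be copies of the $\delta$-biased distribution of Fact~\ref{fact:bias}, and let $\xi_1,\dots,\xi_r$ be uniform in $[0,1]$, all independent. We discretize the $\xi_\ell$ at the end. With all operations coordinatewise, define
\[
\bP_m=\prod_{\ell=1}^m(1+\iu c\,\xi_\ell\bY_\ell)\in\mathbb C^n,\qquad \bX_m=\tfrac14\im\bP_m\qquad(0\le m\le r).
\]
Any product of some of these factors has entries of modulus at most $(1+1/r)^{r/2}<2$. So $\bX_m\in[-\frac12,\frac12]^n$, and Fact~\ref{fact:recenter} gives
\begin{equation}\label{eq:half}
\sum_{|S|=j}|\partial_Sh(a)|\le2^jL_j^*(h)\qquad\text{for all }a\in[-\tfrac12,\tfrac12]^n .
\end{equation}

We need a form of Taylor's theorem whose remainder is evaluated at the same random point as the function.

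\begin{lemma}\label{lem:taylor}
If $\psi$ is a polynomial and $\xi$ is uniform in $[0,1]$, then
\[
\E\psi(\xi)=\sum_{j=0}^{k-1}\frac{\psi^{(j)}(0)}{(j+1)!}+\frac1{k!}\,\E\bigl[(1-\xi)^k\psi^{(k)}(\xi)\bigr].
\]
\end{lemma}
\begin{proof}
This is trivial for $k=0$. One integration by parts in the last term passes from $k$ to $k+1$.
\end{proof}

The main lemma shows that the error of the $m$-th step decays like $m^{-1/2}$.

\begin{lemma}\label{lem:step}
For $h$ as in Theorem~\ref{thm:frac} and $1\le m\le r$,
\[
|\E h(\bX_m)-\E h(\bX_{m-1})|\le\tfrac32\Lambda\delta+(cb)^kc^k+2(2cb)^k\sqrt{k\ln(n)/m}.
\]
\end{lemma}
\begin{proof}
For $\ell\le m$, let
\[
\bV_\ell=\frac c4\,\bY_\ell\circ\re\prod_{\ell'\le m,\ \ell'\ne\ell}(1+\iu c\,\xi_{\ell'}\bY_{\ell'}).
\]
Then $\bX_m=\bX_{m-1}+\xi_m\bV_m$, and $\xi_m$ is independent of $(\bX_{m-1},\bV_m)$. Applying Lemma~\ref{lem:taylor} to $\psi(u)=h(\bX_{m-1}+u\bV_m)$ gives
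\[
\E h(\bX_m)-\E h(\bX_{m-1})
=\sum_{j=1}^{k-1}\frac1{j+1}\,\E\sum_{|S|=j}\partial_Sh(\bX_{m-1})\bV_m^S
+\E\Bigl[(1-\xi_m)^k\sum_{|S|=k}\partial_Sh(\bX_m)\bV_m^S\Bigr].
\]

\emph{The low-order terms.} Given the first $m-1$ steps, $\bV_m^S$ has mean at most $(c/2)^{|S|}\delta$ in absolute value. By \eqref{eq:half}, these terms contribute at most $\sum_{j\ge1}\frac12\Lambda(cb)^j\delta\le\Lambda\delta/2$.

\emph{The remainder.} The pairs $(\xi_\ell,\bY_\ell)$ are i.i.d., and $\bX_m$ is a symmetric function of the first $m$ of them. So $(\xi_\ell,\bV_\ell,\bX_m)$ has the same law for all $\ell\le m$, and the remainder equals
\begin{equation}\label{eq:rem}
\E\sum_{|S|=k}\partial_Sh(\bX_m)\,\Theta_S,\qquad\text{where }\Theta_S=\frac1m\sum_{\ell=1}^m(1-\xi_\ell)^k\bV_\ell^S .
\end{equation}
Dividing $\bP_m$ by its $\ell$-th factor shows that
\[
\bV_\ell=\frac{c}{4(1+c^2\xi_\ell^2)}\bigl(\bY_\ell\circ\re\bP_m+c\,\xi_\ell\im\bP_m\bigr).
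\]
Set $\omega_t(u)=(1-u)^ku^{k-t}(1+c^2u^2)^{-k}$, which lies in $[0,1]$ for $u\in[0,1]$ and $0\le t\le k$. Expanding $\bV_\ell^S$, we get
\[
\Theta_S=\Bigl(\frac c4\Bigr)^k\sum_{T\subseteq S}(\re\bP_m)^T(c\im\bP_m)^{S\setminus T}\cdot\frac1m\sum_{\ell=1}^m\omega_{|T|}(\xi_\ell)\bY_\ell^T .
\]
Let $\Delta$ be the largest absolute value of $\frac1m\sum_\ell\omega_{|T|}(\xi_\ell)\bY_\ell^T$ over all $T\subseteq[n]$ with $1\le|T|\le k$. Treating $T=\emptyset$ separately, we find $|\Theta_S|\le(c/2)^k(c^k+2^k\Delta)$ for every $S$.

The maximum defining $\Delta$ runs over at most $n^k$ averages of independent variables in $[-1,1]$, each with mean at most $\delta$ in absolute value. By Fact~\ref{fact:max}, $\E\Delta\le\delta+2\sqrt{k\ln(n)/m}$. By \eqref{eq:half}, the absolute value of \eqref{eq:rem} is therefore at most
\[
(cb)^kc^k+(2cb)^k\bigl(\delta+2\sqrt{k\ln(n)/m}\bigr).
\]
Since $(2cb)^k\delta\le\Lambda\delta$, the lemma follows.
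\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Sum Lemma~\ref{lem:step} over $m$. Using $\bX_0=0$, $rc^k\le1$ and $\sum_{m\le r}m^{-1/2}\le2\sqrt r$, we obtain
\[
|\E h(\bX_r)-h(0)|\le\tfrac32r\Lambda\delta+5(2cb)^k\sqrt{kr\ln n}.
\]
Let $\bX$ be $\bX_r$ with every $\xi_\ell$ rounded up to a multiple of $\delta$. It has the stated seed length. Rounding one $\xi_\ell$ moves each coordinate by at most $c\delta/2$, within $[-\frac12,\frac12]^n$. By \eqref{eq:half} with $j=1$, this changes $h$ by at most $cb\Lambda\delta\le\Lambda\delta/2$. The error bound follows.

Negating every $\bY_\ell$ conjugates $\bP_r$, so $\bX$ is symmetric. Finally, fix a coordinate $i$ and the rounded step lengths $\tilde\xi_\ell$. The $i$-th coordinate of $\bX$ is a multilinear polynomial in the independent uniform signs $\bY_{1,i},\dots,\bY_{r,i}$, with linear part $\frac c4\sum_\ell\tilde\xi_\ell\bY_{\ell,i}$. Since $\E\tilde\xi_\ell^2\ge\frac13$, Parseval's identity shows that its second moment is at least $\frac{c^2}{16}\cdot\frac r3=\frac1{48}$.
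\end{proof}

\section{From Fractional PRGs to PRGs}\label{sec:prg}

\subsection{Removing the Lower Levels}

Theorem~\ref{thm:frac} assumes bounds below level $k$, but its seed length need only depend on $\log\Lambda$. Crude bounds are therefore enough, and $f_{\ge k}$ always satisfies them.

\begin{lemma}\label{lem:lowlevels}
Let $f\colon\pmo^n\to[-1,1]$ satisfy $L_k^*(f)\le b^k$ with $b\ge1$. Then $L_k^*(f_{\ge k})\le b^k$, and $L_j^*(f_{\ge k})\le kb^k(1+k\ln n)$ for $1\le j<k$.
\end{lemma}
\begin{proof}
Every restriction of $f_{<k}$ has degree less than $k$, which gives the first claim. For the second, encode a restriction by $a\in\{-1,0,1\}^n$, with free set $A=\{i:a_i=0\}$. The restricted function has coefficient $\partial_S(f_{\ge k})(a)$ on $S\subseteq A$. Let $|S|=j$ and $q=k-j$. Since $\partial_S(f_{\ge k})=(\partial_Sf)_{\ge q}$, Taylor's theorem for $t\mapsto\partial_Sf(ta)$ gives
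\[
\partial_S(f_{\ge k})(a)=q\int_0^1(1-t)^{q-1}\sum_{T\subseteq[n]\setminus A,\ |T|=q}\partial_{S\cup T}f(ta)\,a^T\,dt .
\]
The set $S\cup T$ determines $S$ and $T$. So Fact~\ref{fact:recenter}, with $d_i=1-t|a_i|$, gives $\sum_{S,T}|\partial_{S\cup T}f(ta)|\le b^k(1-t)^{-q}$. The same sum is at most $n^k$, because $|f|\le1$. Hence
\[
\sum_{S\subseteq A,\ |S|=j}|\partial_S(f_{\ge k})(a)|\le q\int_0^1\min\Bigl\{\frac{b^k}{1-t},\,n^k\Bigr\}dt\le k(1+b^kk\ln n).\qedhere
\]
\end{proof}

\subsection{Polarizing the Walk}

We now apply the walk of \cite{CHHL}. We repeat its short analysis, because $f_{\ge k}$ need not be bounded by one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first statement, let $\Lambda=kb^k(1+k\ln n)$ and let $\bZ\in\pmo^n$ be $(k-1)$-wise independent. For the second, let $\Lambda=1$ and $\bZ=(1,\dots,1)$. Set $J=\lceil384\ln(3n/\eps)\rceil$. Let $r$ be the least power of four, and $1/\delta$ the least power of two, such that
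\[
r\ge\bigl(15J(2b)^k\sqrt{k\ln n}/\eps\bigr)^{2/(k-1)},\qquad 1/\delta\ge6Jr\Lambda/\eps .
\]
Then $r\ge4b^2$, and the error in Theorem~\ref{thm:frac} is at most $2\eps/(3J)$. Take independent copies $\bX^{(1)},\dots,\bX^{(J)}$ of that fractional PRG, independent of $\bZ$, and define
\[
\bW_0=0,\qquad\bW_t=\bW_{t-1}+(1-|\bW_{t-1}|)\circ\bX^{(t)}.
\]
The generator outputs $\bZ\circ\sgn(\bW_J)$, where $\sgn(0)=1$.

Fix $f\in\cF$. Let $h(x)=f_{\ge k}(\bZ\circ x)$ in the first case, and $h=f-f(0)$ in the second. In the first case, $\E_{\bZ}f_{<k}(\bZ\circ x)=f(0)$ for every $x$. So in both cases $h(0)=0$ and
\[
\E f(\bZ\circ\bW_J)-f(0)=\E h(\bW_J).
\]
For each value of $\bZ$, the function $h$ satisfies the hypotheses of Theorem~\ref{thm:frac}; in the first case this is Lemma~\ref{lem:lowlevels}. By Fact~\ref{fact:recenter}, so does $x\mapsto h(w+(1-|w|)\circ x)$ for every $w\in[-1,1]^n$. Each step thus changes $\E h(\bW_t)$ by at most $2\eps/(3J)$, and $|\E h(\bW_J)|\le2\eps/3$.

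It remains to round. For a coordinate $i$ and $\sigma=\sgn(\bW_{t-1,i})$, we have
\[
1-|\bW_{t,i}|\le(1-|\bW_{t-1,i}|)\bigl(1-\sigma\bX^{(t)}_i\bigr).
\]
Since $\frac12(\sqrt{1+u}+\sqrt{1-u})\le1-u^2/8$, symmetry and noticeability give
\[
\E(1-|\bW_{J,i}|)\le\E\sqrt{1-|\bW_{J,i}|}\le(1-\tfrac1{384})^J\le\frac{\eps}{3n}.
\]
As $|\partial_if|\le1$ on the cube, taking signs changes $\E f(\bZ\circ\bW_J)$ by at most $\eps/3$. The total error is at most $\eps$.

Finally, $r=O\bigl((b^k\log^{3/2}(n/\eps)/\eps)^{2/(k-1)}\bigr)$, and the walk uses $O(Jr\log(\Lambda kb\log(n)/\eps))$ bits. This gives both seed lengths, since in the first case it absorbs the $O(k\log n)$ bits for $\bZ$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Given the support $K$ of a generator, we build a $[0,1]$-valued test that vanishes on $K$, has constant mean, and has small Fourier levels under all restrictions. We round it to a Boolean function at the end.

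\subsection{A Smooth Test}

\begin{lemma}\label{lem:smooth}
Let $N\ge128$ and let $K\subseteq\pmo^N$ be nonempty with $|K|\le2^{N/128}$. There is $g\colon\pmo^N\to[0,1]$ that vanishes on $K$, has $\E g\ge1/32$, and satisfies
\begin{equation}\label{eq:smooth}
|\partial_tg(a)|\le C/N,\qquad\|\nabla^2g(a)\|_{\mathrm{op}}\le C/N\qquad\text{for all }t\in[N],\ a\in[-1,1]^N.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the convex hull of all points of $[-1,1]^N$ that differ from some point of $K$ in at most $N/8$ coordinates. Let $\pi$ be the Euclidean projection onto $\mathcal K$, and let $\Phi(v)=\dist(v,\mathcal K)^2/(4N)$. Then $\nabla\Phi(v)=(v-\pi(v))/(2N)$. This map is $\frac1{2N}$-Lipschitz, because $v\mapsto v-\pi(v)$ is $1$-Lipschitz for any closed convex set. On $[-1,1]^N$ we have $0\le\Phi\le1$ and $|\partial_t\Phi|\le1/N$.

Given $x\in\pmo^N$, form $v$ by independently resampling each coordinate, with probability $1/16$, uniformly from $[-1,1]$. Let $\chi_t$ indicate that coordinate $t$ was resampled. Define $g_0(x)=\E\Phi(v)$.

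\emph{Derivatives.} To evaluate the multilinear extension $g_0(a)$, we draw $x$ with independent coordinates of means $a_t$. For a function $\phi$ of one variable, $\frac12(\phi(1)-\phi(-1))$ is the average of $\phi'$ over $[-1,1]$. Applying this in one or two coordinates gives
\[
\partial_tg_0(a)=15\,\E[\chi_t\,\partial_t\Phi(v)],\qquad
\partial_t\partial_ug_0(a)=225\,\E[\chi_t\chi_u\,\partial_t\partial_u\Phi(v)]\quad(t\ne u).
\]
For the second identity, we first convolve $\Phi$ with a narrow smooth bump, which keeps $\|\nabla^2\Phi\|_{\mathrm{op}}\le\frac1{2N}$, and pass to the limit in the resulting bound. The first identity gives $|\partial_tg_0|\le1/N$. Deleting the diagonal of a matrix at most doubles its operator norm, so the second gives $\|\nabla^2g_0\|_{\mathrm{op}}\le225/N$.

\emph{Mean.} Let $x$ be uniform. By the definition of $\mathcal K$,
\[
\sqrt N\dist(v,\mathcal K)\ge\langle x,v-\pi(v)\rangle\ge\langle x,v\rangle-\max_{y\in K}\langle x,y\rangle-N/4 .
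\]
Here $\E\langle x,v\rangle=15N/16$, and $\E\max_y\langle x,y\rangle\le\sqrt{2N\ln(2|K|)}\le3N/16$ by Fact~\ref{fact:max}. So $\E\dist(v,\mathcal K)\ge\sqrt N/2$, and $\E g_0\ge1/16$.

\emph{Vanishing.} If $x\in K$, then $v\in\mathcal K$ unless more than $N/8$ coordinates were resampled. By the Chernoff bound, $g_0(x)\le e^{-N/48}$. Let $g$ equal $0$ on $K$ and $g_0$ elsewhere on $\pmo^N$. This changes each derivative by at most $e^{-N/48}$, and so changes the Hessian by at most $Ne^{-N/48}\le C/N$ in operator norm. It lowers the mean by at most $|K|2^{-N}\le1/32$.
\end{proof}

\subsection{Parities at Many Scales}

Suppose $R2^{m+1}\le n$. A \emph{random $(R,m)$-system} $B$ is a uniformly random sequence of disjoint blocks $B_1,\dots,B_{Rm}\subseteq[n]$, with $R$ blocks of each size $1,2,\dots,2^{m-1}$. It defines parities $y_t(x)=x^{B_t}$, which are uniform and independent when $x$ is uniform.

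For a fixed set $A\subseteq[n]$ of free variables, let $n_t=|A\cap B_t|$, and call $t$ \emph{live} if $n_t\ge1$. The point of the next lemma is that its bounds do not depend on $m$.

\begin{lemma}\label{lem:scales}
For every $A\subseteq[n]$, $\kappa\ge0$ and $0\le\theta\le1/34$,
\[
\E_B\prod_{t\text{ live}}(1+\kappa\theta^{n_t})\le e^{34\kappa R\theta}.
\]
Consequently, $\Sigma=\sum_{t\text{ live}}34^{-n_t}$ satisfies $\E_B\Sigma^2\le16R^2$.
\end{lemma}
\begin{proof}
We may assume $\beta=|A|/n>0$. Put $\lambda_t=\beta|B_t|$. Fix distinct $t_1,\dots,t_\ell$ and integers $p_i\ge1$, and let $p=\sum_ip_i$ and $q=\sum_i|B_{t_i}|\le n/2$. Think of each block as a list of positions filled without replacement. To bound the probability that $n_{t_i}=p_i$ for all $i$, choose which positions land in $A$, and reveal the other $q-p$ positions first. Each of those misses $A$ with conditional probability at most $1-\beta$. Each of the remaining $p$ hits $A$ with conditional probability at most $2\beta$. Thus
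\[
\Pr[n_{t_i}=p_i\text{ for all }i]\le(1-\beta)^{q-p}(2\beta)^p\prod_i\binom{|B_{t_i}|}{p_i}
\le\prod_i(2e)^{p_i}\frac{e^{-\lambda_{t_i}}\lambda_{t_i}^{p_i}}{p_i!}.
\]
For any $j\ge1$ and $\lambda>0$, we have $e^{-\lambda}\lambda^j\le\frac{2^j}{\ln2}\int_{\lambda/2}^\lambda e^{-u}u^{j-1}\,du$. These intervals do not overlap for different block sizes, so
\[
\sum_t(2e)^j\frac{e^{-\lambda_t}\lambda_t^j}{j!}\le R\,(2e)^j\frac{2^j}{j\ln2}\le17^jR .
\]
Expanding the product in the lemma now bounds its expectation by
\[
\sum_{\ell\ge0}\frac1{\ell!}\Bigl(\kappa R\sum_{j\ge1}(17\theta)^j\Bigr)^\ell\le e^{34\kappa R\theta}.
\]
For the last claim, take $\kappa=2/R$ and $\theta=1/34$. Since $e^u\le1+2u$ on $[0,1]$, we get $\E e^{\Sigma/R}\le e^2$, and hence $\E\Sigma^2\le2e^2R^2$.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $R\ge128$, $m\ge1$ and $R2^{m+1}\le n$. Let $K\subseteq\pmo^n$ be nonempty with $\log|K|\le Rm/128$. There is $F\colon\pmo^n\to[0,1]$ that vanishes on $K$, has $\E F\ge1/32$, and satisfies
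\[
L_k^*(F)\le\frac{C^k}m\Bigl(1+\frac Rk\Bigr)^{\frac{k-1}2}\quad(k\ge1),\qquad
M_k^*(F)\le\frac{C^k}m\Bigl(1+\frac Rk\Bigr)^{\frac{k-2}2}\quad(k\ge2).
\]
\end{proposition}
\begin{proof}
Let $N=Rm$. For each $(R,m)$-system $B$, apply Lemma~\ref{lem:smooth} to $y(K)\subseteq\pmo^N$ to get $g_B$. Put $F_B(x)=g_B(y(x))$ and $F=\E_BF_B$. Then $F$ vanishes on $K$ and $\E F\ge1/32$.

Fix $k$ and a restriction with free set $A$, and let $\tilde F_B$ be the restriction of $F_B$. By convexity, it suffices to bound $\E_BL_{1,k}(\tilde F_B)$ and $\E_BM_k(\tilde F_B)$. For a set $T$ of live indices, write $n(T)=\sum_{t\in T}n_t$. Let $w_j$ be the number of such $T$ with $n(T)\le j$. Let $I_p=\{t:n_t=p\}$ and $I=I_1\cup\dots\cup I_k$. We have $w_j\le\theta^{-j}\prod_{t\text{ live}}(1+\theta^{n_t})$ and $|I|\le34^k\Sigma$. So Lemma~\ref{lem:scales}, with $\theta=\frac k{34(R+k)}$, gives
\begin{equation}\label{eq:counts}
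\E_Bw_j\le C^k(1+R/k)^j\quad(0\le j\le k),\qquad\E_B|I|^2\le C^kR^2 .
\end{equation}

Fix $B$ and $z\in\pmo^n$. By fixing the inputs of $g_B$ that are not live and negating some of the others, we obtain a function $g$ that still satisfies \eqref{eq:smooth} and has
\[
\tilde F_B(z\circ x)=\sum_T\hat g(T)\prod_{t\in T}x^{A\cap B_t}.
\]
These monomials are distinct, and the one indexed by $T$ has degree $n(T)$.

\emph{The $L_1$ mass.} Every $T$ with $n(T)=k$ meets $I$. By Cauchy--Schwarz and Parseval,
\[
L_{1,k}(\tilde F_B)=\sum_{n(T)=k}|\hat g(T)|\le\Bigl(w_k\sum_{t\in I}\E(\partial_tg)^2\Bigr)^{1/2}\le\frac{C\sqrt{w_k|I|}}N .
\]
By \eqref{eq:counts} and Cauchy--Schwarz, the expectation is at most $C^k(1+R/k)^{k/2}/(m\sqrt R)$. Since $1+R/k\le2R$, the first bound follows.

\emph{The absolute sum.} Let $k\ge2$. The level-$k$ part of $\tilde F_B$ at $z$ is $\Gamma=\sum_{n(T)=k}\hat g(T)$. For $1\le p,q\le k$, define
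\[
Q_p=\sum_{t\in I_p}\partial_tg,\qquad Q_{p,q}=\sum_{t\in I_p}\sum_{u\in I_q}\partial_t\partial_ug .
\]
By \eqref{eq:smooth}, all of these are bounded by $C|I|/N$ on the cube. If $n(T)=k$, then $k(k-1)=\sum_{t\ne u\in T}n_tn_u+\sum_{t\in T}n_t(n_t-1)$, where the first sum is over ordered pairs. Therefore
\[
k(k-1)\Gamma=\sum_{p+q\le k}pq\sum_{n(T)=k-p-q}\hat Q_{p,q}(T)+\sum_{p=2}^kp(p-1)\sum_{n(T)=k-p}\hat Q_p(T).
\]
Each inner sum has at most $w_{k-2}$ terms. By Cauchy--Schwarz and Parseval, it is at most $C\sqrt{w_{k-2}}\,|I|/N$ in absolute value. This bound does not depend on $z$, so $M_k(\tilde F_B)\le Ck^2\sqrt{w_{k-2}}\,|I|/N$. Taking expectations with \eqref{eq:counts} gives the second bound.
\end{proof}

\subsection{A Tensor Test}

We now replace each parity by a vector of $D$ parities. This multiplies the allowed value of $\log|K|$ by $\log D$, while $M_k^*$ stays bounded independently of $D$.

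\begin{proposition}\label{prop:tensor}
Let $R,m\ge1$, $D\ge16$ and $RD2^{m+1}\le n$. Let $K\subseteq\pmo^n$ be nonempty with $\log|K|\le\frac14Rm\log D$. There is $F\colon\pmo^n\to[0,1]$ that vanishes on $K$, has $\E F\ge1/8$, and satisfies
\[
M_k^*(F)\le\frac{C^k}{\sqrt m}\Bigl(1+\frac Rk\Bigr)^{\frac{k-1}2}\qquad(k\ge1).
\]
\end{proposition}
\begin{proof}
Let $N=Rm$. Take a random $(RD,m)$-system $B$ and index its blocks by $(t,d)\in[N]\times[D]$. Its parities form vectors $y_1(x),\dots,y_N(x)\in\pmo^D$. Let $\Psi(y)=\bigotimes_t(y_t/\sqrt D)$, a unit vector in $(\mathbb R^D)^{\otimes N}$.

\emph{The test.} Let $V_j$ be the span of all product vectors obtained from some $\Psi(y(x))$, $x\in K$, by replacing at most $j$ factors by arbitrary vectors. Let $P_j$ be the orthogonal projection onto $V_j$, so that $P_N=\Id$. Define
\[
H=\frac1N\sum_{j=0}^{N-1}(\Id-P_j),\qquad G(y)=\langle\Psi(y),H\Psi(y)\rangle,\qquad F_B(x)=G(y(x)),\qquad F=\E_BF_B .
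\]
Each $F_B$ takes values in $[0,1]$ and vanishes on $K$. The multilinear extension of $G$ is
\[
G(a)=\tr\Bigl(H\bigotimes_t\rho(a_t)\Bigr),\qquad\rho(u)=\frac1D\bigl(uu^\top+\diag(1-u_1^2,\dots,1-u_D^2)\bigr).
\]
For $j\le N/4$ we have $\dim V_j\le|K|2^ND^j\le D^N/2$. Hence $\E F_B=G(0)=\tr(H)/D^N\ge1/8$.

\emph{Dependence on one factor.} An orthogonal map $O$ acting on factor $t$ sends $V_j$ into $V_{j+1}$. So $OP_jO^\top\preceq P_{j+1}$, and $OHO^\top\succeq H-\Id/N$. The same holds for $O^\top$, and therefore $\|H-OHO^\top\|_{\mathrm{op}}\le1/N$. Averaging $OHO^\top$ over all signed permutation matrices $O$ gives an operator that acts as the identity on factor $t$. Write $\|\cdot\|_1$ for the trace norm. For a traceless complex matrix $\Delta$ on factor $t$ and any complex matrix $\sigma$ on the other factors, it follows that
\begin{equation}\label{eq:lip}
|\tr(H(\Delta\otimes\sigma))|\le\|\Delta\|_1\|\sigma\|_1/N .
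\end{equation}

\emph{The Fourier bound.} Fix a restriction with free set $A$, and let $\tilde F_B$ be the restriction of $F_B$. Fix $z\in\pmo^n$. For complex $\theta$, we have $\phi(\theta):=\tilde F_B(\theta z)=G(a(\theta))$ with $a_{t,d}(\theta)=\pm\theta^{n_{t,d}}$. The level-$k$ part of $\tilde F_B$ at $z$ is the coefficient of $\theta^k$ in $\phi$. Let $|\theta|^2=\frac k{136(R+k)}$. Then
\[
\|\rho(a_t)\|_1\le\frac1D\sum_d\bigl(|a_{t,d}|^2+|1-a_{t,d}^2|\bigr)\le\prod_{d:\,n_{t,d}\ge1}\Bigl(1+\frac2D|\theta|^{2n_{t,d}}\Bigr).
\]
Let $\Pi$ be the product of the right-hand sides over all $t$. The derivative of $\rho(a_t)$ with respect to $\theta$ is traceless, and its trace norm is at most $4\|a_t\|_2\|a_t'\|_2/D\le4\|a_t'\|_2/\sqrt D$. Also $p^2|\theta|^{2p-2}\le34^{1-p}$ for all integers $p\ge1$, so $\sum_t\|a_t'\|_2^2\le34\Sigma$. By the product rule, \eqref{eq:lip} and Cauchy--Schwarz,
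\[
|\phi'(\theta)|\le\frac{4\Pi}{N\sqrt D}\sum_t\|a_t'\|_2\le C\,\Pi\sqrt{\frac\Sigma{ND}} .
\]
The right-hand side depends neither on $z$ nor on the argument of $\theta$. Cauchy's estimate therefore gives $M_k(\tilde F_B)\le C|\theta|^{-(k-1)}\Pi\sqrt{\Sigma/(ND)}$.

Now apply Lemma~\ref{lem:scales} with $RD$ in place of $R$. It gives $\E\Sigma\le4RD$. With $\kappa=8/D$ and parameter $|\theta|^2$, it also gives $\E\Pi^2\le e^{272R|\theta|^2}\le e^{2k}$. Hence $\E_BM_k(\tilde F_B)\le C^k(1+R/k)^{(k-1)/2}\sqrt{R/N}$, and convexity finishes the proof.
\end{proof}

\subsection{From Bounded Tests to Boolean Tests}

\begin{lemma}\label{lem:round}
For every $F\colon\pmo^n\to[0,1]$ there is $f\colon\pmo^n\to\{0,1\}$ that vanishes wherever $F$ does, with $|\E f-\E F|\le\sqrt{n2^{-n}}$ and $L_k^*(f-F)\le(6\sqrt{\log n})^k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Set $f(x)=1$ with probability $F(x)$, independently for each $x$. Consider a restriction of $f-F$ with $\ell$ free variables. By Hoeffding's inequality, each of its Fourier coefficients exceeds $\sqrt{n2^{-\ell}}$ in absolute value with probability at most $2e^{-2n}$. There are $4^n$ pairs of a restriction and a subset of its free variables, so for some $f$ none of these events occurs. This gives the bound on the mean.

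If $\ell\ge2\log n$, use $\binom\ell k\le6^k(7/6)^\ell\le6^k2^{\ell/4}$ to get $L_{1,k}\le\binom\ell k\sqrt{n2^{-\ell}}\le6^k$. If $\ell<2\log n$, Parseval's identity gives $L_{1,k}\le\binom\ell k^{1/2}\le(2\log n)^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:logs}]
Let $\bX$ have seed length $s$ and support $K$, so that $\log|K|\le s$. Suppose that $s$ is small enough for Proposition~\ref{prop:classical} or~\ref{prop:tensor} to apply, and let $F$ be the resulting test. Round $32\eps F$ to $f$ by Lemma~\ref{lem:round}, and put $f'=2f-1$. Then $f'=-1$ on $K$, so
\[
\E f'-\E f'(\bX)=2\E f\ge2\eps-2\sqrt{n2^{-n}}>\eps .
\]
Thus $\bX$ does not fool $f'$. Taking $C_0\ge24$, we also have
\[
L_k^*(f')\le64\eps L_k^*(F)+b^k/2,\qquad M_k^*(f')\le64\eps M_k^*(F)+b^k/2 .
\]
Let $C_1\ge1$ be a constant valid in both propositions, and put $b_0=b/(128C_1)$. We take $C_0$ large enough that $b_0\ge32$. For the test of Proposition~\ref{prop:classical}, we conclude that
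\begin{align}
f'\in\cL_k\quad&\text{if}\quad(1+R/k)^{(k-1)/2}\le b_0^km/\eps,\label{eq:cL}\\
f'\in\cM_k\quad&\text{if}\quad k\ge2\text{ and }(1+R/k)^{(k-2)/2}\le b_0^km/\eps.\label{eq:cM}
\end{align}
For the test of Proposition~\ref{prop:tensor}, we conclude that
\begin{equation}\label{eq:cT}
f'\in\cM_k\quad\text{if}\quad(1+R/k)^{(k-1)/2}\le b_0^k\sqrt m/\eps .
\end{equation}
So a PRG for a class containing $f'$ needs $s>Rm/128$ in the first case, and $s>\frac14Rm\log D$ in the second. It remains to choose the parameters.

\emph{One level.} Let $\tau=(b_0^km/\eps)^{2/(k-1)}$ for $\cL_k$ with $k\ge2$, and $\tau=(b_0^km/\eps)^{2/(k-2)}$ for $\cM_k$ with $k\ge3$. Then $\tau\ge1024$, and \eqref{eq:cL} or \eqref{eq:cM} holds for every $R\le k\tau/2$. Replacing $b_0$ by $b$ changes $\tau$ by a bounded factor, since the exponent of $b_0$ is at most $6$.

Taking $m=1$ and $R=\lfloor\min\{n/4,k\tau/2\}\rfloor$ proves items 1 and 2 of Theorem~\ref{thm:lower}. Condition \eqref{eq:cL} for $k=1$ and condition \eqref{eq:cM} for $k=2$ hold for every $R$, so $m=1$ and $R=\lfloor n/4\rfloor$ prove item 3.

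For Theorem~\ref{thm:logs}, take $m=\lfloor\frac14\log n\rfloor$ and $D=\lfloor n^{1/4}\rfloor$. By assumption, each choice of $R$ below is $O(n^{1/3})$, so $RD2^{m+1}\le n$ for large $n$. The choice $R=\lfloor k\tau/2\rfloor$ proves items 3 and 4.

\emph{All levels.} Let $\gamma=\ln(b_0\sqrt m/\eps)$ and $R=\lfloor b_0^2\gamma\rfloor\ge128$. For every $k\ge1$,
\[
(1+R/k)^{(k-1)/2}\le b_0^{k-1}(1+\gamma/k)^k\le b_0^{k-1}e^\gamma=b_0^k\sqrt m/\eps .
\]
So \eqref{eq:cL} and \eqref{eq:cT} hold for all $k$ at once. Since $R=\Omega(b^2\log(b\log(n)/\eps))$, items 1 and 2 of Theorem~\ref{thm:logs} follow.
\end{proof}

\begin{remark}
Bounds on the lower levels do not improve the exponent. Let $k\ge2$ and $\tau=(b_0^km/\eps)^{2/(k-1)}$. If $R\le\tau/2$, then \eqref{eq:cL} holds at every level $j\le k$ and \eqref{eq:cM} holds at level $k+1$. Hence
\[
s(\cL_1\cap\dots\cap\cL_k\cap\cM_{k+1})=\Omega\bigl(\min\{n,(b^k/\eps)^{2/(k-1)}\}\bigr).
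\]
\end{remark}

\begin{remark}\label{rem:real}
The assumption $b\ge C_0\sqrt{\log n}$ is needed only for rounding. For classes of $[-1,1]$-valued functions, the test $64\eps F-1$ gives both theorems for all $b\ge C_0$. The proof of Theorem~\ref{thm:main} applies to such classes without change.
\end{remark}

\section{Discussion and Open Questions}\label{sec:open}

We have shown that the optimal exponent of $b^k/\eps$ is $2/(k-1)$ under a bound on $L_{1,k}$ and $2/(k-2)$ under a bound on $M_k$. In each case, the level at which this formula breaks down gives no sublinear seed length. When all levels are bounded, the known generators are optimal up to a constant factor in the range described after Theorem~\ref{thm:logs}.

We have not determined the logarithmic factors at a single fixed level. For constant $k$ and $\eps\ge n^{-O(1)}$, in the range of Theorem~\ref{thm:logs}, the upper and lower bounds differ by a factor $O(\log^{1/(k-1)}(n)\log(b/\eps))$ for $\cL_k$ and by a factor $O(\log n)$ for $\cM_k$. A version of Proposition~\ref{prop:tensor} with the $M_k^*$ bound of Proposition~\ref{prop:classical} would close the second gap and show that \eqref{eq:old} is optimal up to constants.

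Finally, our Boolean lower bounds need $b\ge C_0\sqrt{\log n}$. By Remark~\ref{rem:real}, a better generator for smaller $b$ would have to use the fact that the functions are Boolean. We do not know whether this is possible, for example when $b$ is constant.

\end{document}
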